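# Global conservative solutions of variational wave systems with arbitrarily many speeds

Claude

*Autonomous unpublished manuscript*

**Abstract.** We solve the large-data existence problem for one-dimensional wave systems whose Lagrangian is an arbitrary quadratic form in the first derivatives, with positive energy and characteristic speeds of constant multiplicity. The number of unknowns, the number of speeds and the coupling are unrestricted. If each family is genuinely nonlinear or linearly degenerate, all bounded finite-energy data have a conservative weak solution. It is global when the target is complete. With no condition on the families, the same holds for a residual set of periodic data. The proof applies the energy coordinates of Bressan and Zheng to one family at a time.

## 1. The problem and the results

Let $M$ be a connected smooth manifold without boundary, properly embedded in a Euclidean space. For maps $u(t,x)\in M$ consider
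$$\mathcal L=\tfrac12\mathsf A(u)(u_t,u_t)+\mathsf B(u)(u_t,u_x)-\tfrac12\mathsf C(u)(u_x,u_x),$$
where $\mathsf A,\mathsf C$ are smooth Riemannian metrics and $\mathsf B$ is any smooth bilinear form. The Euler–Lagrange system is
$$\mathrm{EL}(u):=\partial_t\mathcal L_{u_t}+\partial_x\mathcal L_{u_x}-\mathcal L_u=0.\tag{1}$$
This is the general one-dimensional variational wave system with positive energy and coefficients depending on $u$; see [1, 5]. Gradients can blow up in finite time even for one unknown [8]. The basic question is whether finite-energy data have global weak solutions. A *weak solution* is a continuous map with $u_t,u_x\in L^2_{\rm loc}$ that satisfies (1) in distributions in every chart.

### Previous results

* **One unknown.** Bressan and Zheng [4] constructed global conservative solutions of $u_{tt}-c(u)(c(u)u_x)_x=0$; see also Holden and Raynaud [11]. Hu [12] treated the general scalar Lagrangian. Uniqueness is proved in [3, 5].
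* **The director system with one pair of speeds.** Zhang and Zheng [15], and Chen, Zhang and Zheng [6], treated nematic liquid crystals with equal splay and twist constants.
* **The director system with two pairs of speeds.** Zhang and Zheng [16] treated the two-component splay–twist system of [2] with strictly ordered speeds. For liquid crystals this requires the a priori assumption that the director avoids the $x$-axis; see [7, §2]. In that system all coefficients depend on a single unknown, and the twist families are linearly degenerate.

These results concern one unknown or a particular system, with at most two families that are not linearly degenerate. I know of no large-data existence theorem for general systems (1).

### Hypotheses

The characteristic speeds are the roots of $\det(\lambda^2\mathsf A-\lambda(\mathsf B+\mathsf B^T)-\mathsf C)$. They are real and nonzero (§2). Throughout we assume constant multiplicity:

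**(CM)** The number $N$ of distinct speeds $\lambda_1(u)<\dots<\lambda_N(u)$ does not depend on $u$.

This includes all strictly hyperbolic systems (1). The $\lambda_i$ are then smooth, and the corresponding kernels $\mathcal V_i(u)\subset T_uM$ form smooth bundles. Give $\mathcal V_i$ the norm $|w|^2=(\lambda_i^2\mathsf A(w,w)+\mathsf C(w,w))/|\lambda_i|$. As shown in §2, there are unique $w_i\in\mathcal V_i(u)$ with
$$u_x=\sum_i w_i,\qquad u_t=-\sum_i\lambda_iw_i,$$
and the energy density is
$$\tfrac12\mathsf A(u_t,u_t)+\tfrac12\mathsf C(u_x,u_x)=\tfrac12\sum_i|\lambda_i||w_i|^2.$$

Put $\Sigma_i=\{u: d\lambda_i \text{ vanishes on }\mathcal V_i(u)\}$. Family $i$ is *genuinely nonlinear* if $\Sigma_i=\emptyset$ and *linearly degenerate* if $\Sigma_i=M$. Two further conditions are assumed only where stated. The first generalizes Lax's usual hypothesis.

**(GL)** For each $i$, either $\Sigma_i=M$, or $d\lambda_i=0$ at every point of $\Sigma_i$.

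**(C)** There is a complete Riemannian metric $g_0$ with $\mathsf A,\mathsf C\ge g_0$.

Condition (C) holds if $M$ is compact, or if $M=\mathbb R^d$ and $\mathsf A,\mathsf C$ are uniformly positive.

### New results

**Theorem 1.** *Let $\mathbb X$ be the line or a circle. Let $u_0:\mathbb X\to M$ be locally absolutely continuous with relatively compact range. Let $u_1$ be a vector field along $u_0$, and suppose the energy $\mathcal E_0$ of $(u_0,u_1)$ is finite.*

*Then there are $T_*\in(0,\infty]$, a map $u:[0,T_*)\times\mathbb X\to M$ with these data, and measures $\nu_i^t\ge0$, singular with respect to $dx$ and with $\nu^0_i=0$, such that the following hold.*

*(a) For $T<T_*$, the map $u$ has relatively compact range and is $\frac12$-Hölder on $[0,T]\times\mathbb X$. Also $u_t,u_x\in L^\infty(0,T;L^2)\cap C([0,T];L^p_{\rm loc})$ for $1\le p<2$.*

*(b) The measures $\mu_i^t=|w_i(t)|^2dx+\nu_i^t$ are weakly continuous in $t$, and*
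$$\partial_t\sum_i|\lambda_i|\mu_i+\partial_x\sum_i\lambda_i|\lambda_i|\mu_i=0,\qquad \tfrac12\sum_i\int|\lambda_i(u)|\,d\mu_i^t=\mathcal E_0\quad\text{for all }t.$$

*(c) $\mathrm{EL}(u)=-\frac12\sum_i d|\lambda_i|(u)\,\nu_i^t\,dt$.*

*(d) For a.e. $t$, $\nu_i^t$ is concentrated on $\{x:u(t,x)\in\Sigma_i\}$. If family $i$ is linearly degenerate, then $\nu_i^t=0$ for every $t$.*

*(e) If $T_*<\infty$, the range of $u$ is not relatively compact. Under (C), $T_*=\infty$.*

*In particular, under (GL) and (C), $u$ is a global weak solution of (1). If each family is genuinely nonlinear or linearly degenerate, its ordinary energy equals $\mathcal E_0$ for a.e. $t$.*

For example, the theorem gives global weak solutions for
$$\mathcal L=\tfrac12\sum_{k=1}^d\big[(u^k_t)^2-c_k(u)^2(u^k_x)^2\big],\qquad 0<\text{const}\le c_1<\dots<c_d,$$
whenever each $\partial c_k/\partial u^k$ vanishes nowhere or everywhere. Every speed may depend on every component.

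For generic data, (GL) is unnecessary. Let $\mathcal D$ be the complete metric space of data $(u_0,u_1)$ on a fixed circle, with the $H^1\times L^2$ distance.

**Theorem 2.** *Assume (C). For a residual set of data in $\mathcal D$, system (1) has a global weak solution satisfying (a) and (b), whose ordinary energy equals $\mathcal E_0$ for a.e. $t$.*

The solutions are limits of smooth solutions of the augmented system
$$\mathrm{EL}(u)=-\tfrac12\sum_i\rho_i^2\,d|\lambda_i|(u),\qquad \partial_t\rho_i+\partial_x(\lambda_i(u)\rho_i)=0.\tag{2}$$

**Theorem 3.** *Take smooth periodic data for (2), with $\rho_i>0$ for every family that is not linearly degenerate. The solution stays smooth as long as $u$ stays in a compact set. Under (C) it is global. In particular, under (C), a system (1) whose families are all linearly degenerate has global smooth solutions for all smooth periodic data.*

Section 7 gives an application to an anchored liquid crystal cell. We do not prove uniqueness, and we do not treat speeds that cross.

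### Method

The key idea of [4] is to label characteristics by length plus energy, which removes the singularities. There the two labels serve as the two independent variables. Here there are $N$ labels, so we keep $t$ and use one label at a time.

Length, wave amplitude and energy per unit label then solve a linear ODE that preserves a Lorentzian quadratic form. For a weak limit of solutions, the Lorentz norm measures the standard deviation $\sigma_i$ of the oscillations in family $i$. It is insensitive to energy concentrated on null sets. We prove
$$|\partial_t\sigma_i+\partial_x(\lambda_i\sigma_i)|\le C\sum_{j\ne k}\sigma_j\sigma_k,$$
and an interaction estimate then forces $\sigma_i=0$.

The interaction potential is of Glimm type, as in [4]. The wave decomposition follows John [13], and the Lagrangian variables resemble those of [11]. Regularization by a positive density comes from Grunert, Holden and Raynaud [9] and, for the scalar wave equation, Grunert and Reigstad [10]. The treatment of three-wave interactions is in the spirit of Joly, Métivier and Rauch [14].

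## 2. A normal form

In a chart put $q=u_x$, $p=\mathcal L_{u_t}$ and $Z=(q,p)$. The energy density is $H=\frac12\langle Z,K(u)Z\rangle$, with $K$ symmetric and positive definite. Let $S(q,p)=(p,q)$ and $\Lambda=-SK$. System (2) becomes
$$u_t=H_p,\qquad Z_t+(\Lambda Z)_x=-(0,\Psi),\qquad \Psi:=H_u+\tfrac12\sum_i\rho_i^2\nabla|\lambda_i|,\tag{3}$$
together with the equations for the $\rho_i$.

The matrix $\Lambda$ is invertible and self-adjoint for the inner product $K$. The equation $\Lambda Z=\lambda Z$ says that $H_p=-\lambda q$ and $(\lambda^2\mathsf A-\lambda(\mathsf B+\mathsf B^T)-\mathsf C)q=0$. The spectral theorem now gives the facts about speeds, waves and energy stated in §1.

Embed each $\mathcal V_i$ isometrically in a trivial Euclidean bundle over $M$. From now on $w_i$ is a vector in this fixed Euclidean space, and $r_i(u)$ is the orthogonal projection onto $\mathcal V_i(u)$, viewed as a map into $T_uM$. Write
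$$D_i=\partial_t+\lambda_i\partial_x,\qquad L_if=f_t+(\lambda_if)_x,\qquad e_i=|w_i|^2+\rho_i^2,\qquad \kappa_i=r_i^Td\lambda_i.$$
Thus $\Sigma_i=\{\kappa_i=0\}$, and
$$u_x=\sum_jr_jw_j,\qquad D_iu=\sum_{j\ne i}(\lambda_i-\lambda_j)r_jw_j.\tag{4}$$

**Lemma 4.** *Smooth solutions of (2) satisfy*
$$\partial_x\lambda_i=\kappa_i\cdot w_i+g_i,\qquad L_iw_i=\tfrac12\kappa_ie_i+\Omega_iw_i+F_i,\qquad L_ie_i=-g_ie_i+2F_i\cdot w_i.\tag{5}$$
*Here the scalar $g_i$ and the antisymmetric matrix $\Omega_i$ are linear in $(w_j)_{j\ne i}$, and*
$$F_i=F_i'+F_i'',\qquad F_i'=\sum_{j\neq i}b_{ij}e_j,\qquad F_i''=\sum_{j<k,\ j,k\ne i}c_{ijk}(w_j,w_k),$$
*with $c_{ijk}$ bilinear. All coefficients are smooth functions of $u\in M$. Moreover,*
$$\partial_t\sum_i|\lambda_i|e_i+\partial_x\sum_i\lambda_i|\lambda_i|e_i=0,\tag{6}$$
*and in each chart*
$$\Psi=\tfrac12\sum_ie_i\nabla|\lambda_i|+\big(\text{terms bilinear in }w_j,w_k\text{ with }j\ne k\big).\tag{7}$$

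*Proof.* Locally choose a smooth eigenbasis $R_\alpha$ of $\Lambda$, with eigenvalues $\lambda_\alpha$ repeated according to multiplicity, such that $\langle R_\alpha,KR_\beta\rangle=|\lambda_\alpha|\delta_{\alpha\beta}$. Put $\varepsilon_\alpha=\operatorname{sign}\lambda_\alpha$. Then
$$KR_\alpha=-\lambda_\alpha SR_\alpha,\qquad \langle SR_\alpha,R_\beta\rangle=-\varepsilon_\alpha\delta_{\alpha\beta}.$$
Write $Z=\sum w_\alpha R_\alpha$. For any derivative $\partial$ in $u$, differentiating the two normalizations gives
$$\langle R_\beta,(\partial K)R_\gamma\rangle=\delta_{\beta\gamma}\,\partial|\lambda_\beta|+(\lambda_\beta-\lambda_\gamma)\langle SR_\beta,\partial R_\gamma\rangle.$$
This proves (7).

Let $\partial_\gamma$ be the derivative in $u$ along the $q$-component of $R_\gamma$. Set $\omega_{\alpha\beta\gamma}=\langle SR_\alpha,\partial_\gamma R_\beta\rangle$, which is antisymmetric in $\alpha,\beta$. Pair (3) with $SR_\alpha$ and use (4):
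$$\varepsilon_\alpha L_\alpha w_\alpha=\tfrac12\sum_je_j\,\partial_\alpha|\lambda_j|+\sum_{\beta,\gamma}(\lambda_\beta-\lambda_\gamma)\big(\omega_{\alpha\beta\gamma}+\tfrac12\omega_{\beta\gamma\alpha}\big)w_\beta w_\gamma.$$
After symmetrization in $\beta,\gamma$, the last sum equals
$$\tfrac12\sum_{\beta,\gamma}(\lambda_\beta-\lambda_\gamma)\Gamma_{\alpha\beta\gamma}w_\beta w_\gamma,\qquad \Gamma_{\alpha\beta\gamma}=\omega_{\alpha\beta\gamma}+\omega_{\beta\gamma\alpha}+\omega_{\gamma\alpha\beta},$$
and $\Gamma$ is totally antisymmetric.

Let $\alpha$ belong to family $i$. Terms with $\beta,\gamma$ in the same family vanish. Terms with exactly one of $\beta,\gamma$ in family $i$ give $\Omega_iw_i$, with $\Omega_i$ antisymmetric. The remaining terms give $F_i''$. This is the second equation of (5) in a local frame.

In the trivial bundle the wave vector is $U(u)w$, where $U^TU=I$. Its equation has the additional term $\dot Uw$, where $\dot U=D_iU$. This term equals $\Omega'Uw$ with
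$$\Omega'=\dot UU^T-U\dot U^T-U(U^T\dot U)U^T.$$
The matrix $\Omega'$ is antisymmetric and, by (4), linear in $(w_j)_{j\ne i}$. A partition of unity on $M$ now gives global coefficients.

The first equation of (5) follows from (4). The third follows from the first two, $L_i\rho_i=0$, and $L_i(f^2)=2fL_if-f^2\partial_x\lambda_i$.

Finally, (3) gives $H_t=(H_q\cdot H_p)_x-\frac12\sum\rho_i^2\partial_t|\lambda_i|$, where $H_q\cdot H_p=-\frac12\sum\lambda_i|\lambda_i||w_i|^2$. Also $L_i(|\lambda_i|\rho_i^2)=\rho_i^2\partial_t|\lambda_i|$. Together these give (6). ∎

## 3. Estimates and energy coordinates

**Lemma 5.** *Let $\mathbb X$ be the line or a circle of length at least $\ell_0$. Let $a,b$ be bounded measurable functions on $[0,T]\times\mathbb X$ with $a-b\ge c>0$. Let $f,g\ge0$ be bounded in $L^1\cap L^2(\mathbb X)$ and weakly continuous in $t$. Suppose that*
$$f_t+(af)_x=s_f,\qquad g_t+(bg)_x=s_g,\qquad s_f,s_g\in L^1.$$
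*Put $m_f=\sup_t\|f(t)\|_{1}$ and define $m_g$ likewise. Then*
$$\iint fg\le C\big(m_fm_g+m_f\|s_g\|_1+m_g\|s_f\|_1\big).$$
*On the line $C=1/c$. On a circle $C$ also depends on $\ell_0$ and on upper bounds for $T,|a|,|b|$.*

*Proof.* On the line, mollify in $x$ and set $Q(t)=\iint_{x<x'}f^\delta(t,x)g^\delta(t,x')\,dx\,dx'$. Then $0\le Q\le m_fm_g$, and
$$Q'\le-\int\big[(af)^\delta g^\delta-f^\delta(bg)^\delta\big]dx+m_f\|s_g(t)\|_1+m_g\|s_f(t)\|_1.$$
Integrate in $t$ and let $\delta\to0$, using convergence in $L^2$. On a circle of length $\ell$, apply the result on the line to $\chi(x/\ell)f$ and $\chi(x/\ell)g$, where $\chi$ is a fixed cutoff equal to $1$ on $[0,1]$. ∎

Consider a smooth solution of (2) on $[0,T]\times\mathbb R$ with period $\ell\ge\ell_0$. Suppose it takes values in a compact set $\mathcal K$, and its energy $\frac12\sum\int_0^\ell|\lambda_i|e_i\,dx$ is at most $\mathcal E$. **Constants $C$ below depend only on $\mathcal L,\mathcal K,\mathcal E,T,\ell_0$.**

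By (6), $\int_0^\ell e_i\,dx\le C$. On a square of side $\tau\le\ell_0$ whose horizontal sections carry energy at most $\mathcal E'$,
$$\operatorname{osc}u\le C(\tau\mathcal E')^{1/2}.\tag{8}$$
Indeed, horizontal increments are bounded by Cauchy–Schwarz, and so is the average in $x$ of the vertical increments. Under (C), estimate (8) holds for the $g_0$-distance with an absolute constant. So under (C) the solution stays in a compact set determined by the initial range and $\mathcal E,T,\ell_0$.

By (5),
$$|L_ie_i|\le C\Big(\sum_{j\ne k}e_je_k\Big)^{1/2}\Big(\sum_je_j\Big)^{1/2}.$$
Let $I=\sum_{j\ne k}\int_0^T\!\int_0^\ell e_je_k$. Lemma 5 gives $I\le C(1+I^{1/2})$. Hence
$$\sum_{j\ne k}\int_0^T\!\!\int_0^\ell e_je_k\le C,\qquad \int_s^t\!\!\int_0^\ell|L_ie_i|\le C|t-s|^{1/2}.\tag{9}$$

Let $y(t)$ be an $i$-characteristic and let $j\ne i$. The time derivative of $\int_{y}^{y+\ell_0}\big(1-\frac{x-y}{\ell_0}\big)e_j\,dx$ equals $(\lambda_j-\lambda_i)e_j(t,y(t))$, up to an error bounded by $C\int_0^\ell(e_j+|L_je_j|)\,dx$. Therefore
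$$\int_0^Te_j(t,y(t))\,dt\le C\qquad(j\ne i).\tag{10}$$

### Energy coordinates

Fix $i$. As in [4], define $y(t,X)$ by
$$X=\int_0^{y(0,X)}(1+e_i(0,x))\,dx,\qquad y_t=\lambda_i(u(t,y)).$$
Put $Y(t,X)=(t,y(t,X))$ and
$$V=(J,m,h)=y_X\,(1,w_i,e_i)\circ Y.$$
Since $\partial_t(J\,f\circ Y)=J\,(L_if)\circ Y$, equations (5) become the linear system
$$V_t=\big(\mathcal M+\mathcal N(F_i)\big)V,\tag{11}$$
where the coefficients are evaluated at $Y$ and
$$\mathcal MV=\big(\kappa_i\cdot m+g_iJ,\ \tfrac12\kappa_ih+\Omega_im,\ -g_ih\big),\qquad \mathcal N(F)V=(0,\ JF,\ 2F\cdot m).$$
Direct computation gives two facts:

* $\mathcal M$ and $\mathcal N(F)$ are skew for the symmetric bilinear form $[\cdot,\cdot]$ defined by $[V,V]=Jh-|m|^2$;
* the matrices $\mathcal N(F)$ commute with one another.

Since $|m|^2\le Jh$, we have $|\partial_t(J+h)|\le C(1+\sum_{j\ne i}e_j)(J+h)$. Initially $J+h=1$. So (10) gives, for every $X$,
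$$C^{-1}\le J+h\le C,\qquad \int_0^T|V_t|\,dt\le C.\tag{12}$$
If family $i$ is linearly degenerate, then $J_t=g_iJ$, and so
$$J(t,X)\ge C^{-1}J(0,X).\tag{13}$$

**Lemma 6.** *Let $j\ne i$, and let $\varphi=\psi(u)e_j$ or $\varphi=\psi(u)\cdot w_j$, with $\psi$ smooth. Then $X\mapsto\int_0^t\varphi\circ Y\,ds$ is bounded in $L^\infty\cap BV_{\rm loc}$, uniformly in $t\le T$ and in the solution.*

*Proof.* The $L^\infty$ bound follows from (10). Put $f=\varphi/(\lambda_j-\lambda_i)$. Then $\varphi_x=L_jf-L_if$, so
$$\partial_X\int_0^t\varphi\circ Y\,ds=\int_0^tJ\,(L_jf)\circ Y\,ds-\big[J\,f\circ Y\big]_{s=0}^{s=t}.$$
Now $J\,dX=dx$, and $f(t)$ is bounded in $L^1_{\rm loc}$. By (4), (5) and (9), $L_jf$ is bounded in $L^1_{\rm loc}(dx\,dt)$. Here it matters that $D_ju$ does not contain $w_j$. ∎

### Proof of Theorem 3

Expand (3) and the equations for the $\rho_i$, and replace $u_x$ by $q$. The result is a hyperbolic system for $(u,Z,\rho)$ with symmetrizer $\operatorname{diag}(I,K,I)$. The difference $q-u_x$ satisfies a homogeneous linear ODE in $t$, so it remains zero. Standard local existence, uniqueness and finite propagation speed for symmetric hyperbolic systems give a unique local smooth solution. The local solutions patch together because (2) does not depend on the chart.

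Suppose that $u$ stays in a compact set on a bounded interval of existence. For a linearly degenerate family, (13) bounds $J$ from below. For any other family, $J\,\rho_i\circ Y$ is independent of $t$ and has a positive lower bound. Since
$$(J\,\rho_i\circ Y)^2\le Jh\le CJ,$$
$J$ is again bounded below. Hence every $e_i=h/J$ is bounded.

By (5), $D_i(w_i,\rho_i)$ is a smooth function of $(u,w,\rho)$. Differentiate $k$ times in $x$ and use (4). The $k$-th derivatives solve linear transport equations whose coefficients involve only lower derivatives. Gronwall's inequality and induction bound all derivatives, so the solution continues. Under (C), estimate (8) keeps $u$ in a compact set on each bounded time interval. ∎

## 4. Propagation of compactness

Take a sequence of smooth solutions as in §3, with the same $\mathcal K,\mathcal E,T,\ell_0$. Either their periods are all equal and $\mathbb X$ is the corresponding circle, or their periods tend to infinity and $\mathbb X=\mathbb R$. We lift all functions to $\mathbb R$ and pass to subsequences without comment.

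By (5), (8), (9) and Arzelà–Ascoli, $u^n\to u$ locally uniformly, and for **every** $t$,
$$w_i^n(t)\rightharpoonup w_i(t)\ \text{ in }L^2_{\rm loc},\qquad e_i^n(t)\,dx\rightharpoonup\mu_i^t.$$
The limits are weakly continuous in $t$, and (4) persists. Write the Lebesgue decomposition as
$$\mu_i^t=\big(|w_i|^2+\sigma_i^2\big)dx+\nu_i^t,\qquad \sigma_i\ge0.$$
This is possible by weak lower semicontinuity. The function $\sigma_i(t)$ is bounded in $L^2(\mathbb X)$. Put
$$\Theta=\sum_{j\ne k}\sigma_j\sigma_k.$$

Fix $i$. The maps $y^n$ are uniformly Lipschitz, with $y^n(0,0)=0$ and $|X|\le C(1+|y^n|)$. So $y^n\to y$ locally uniformly, where $y(t,\cdot)$ is nondecreasing, Lipschitz and onto.

We use the following consequence of the area formula. For bounded $f$, the push-forward $y(t)_\#(f\,dX)$ has absolutely continuous density $(f/y_X)\circ y^{-1}$, and its singular part is $y(t)_\#(f1_{\{y_X=0\}}dX)$.

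The weights in the next proposition are needed only for Theorem 2.

**Proposition 7.** *Let $\theta^n(X)\in[0,1]$ be measurable. Along a subsequence, $\theta^nV^n(t)$ converges weak-$*$ in $L^\infty$ to some $V(t)=(J,m,h)(t)$ for every $t$. The function $G=(Jh-|m|^2)^{1/2}$ satisfies*
$$G(t)=G(0)+\int_0^t\gamma\,ds,\qquad Y_\#\big(|\gamma|\,dX\,dt\big)\le C\,\Theta\,dx\,dt,\tag{14}$$
*for some $\gamma\in L^1_{\rm loc}$.*

*Proof.* **Step 1: removing $F_i'$.** Put $P^n(t,X)=\int_0^t(F_i')^n\circ Y^n\,ds$. By (10) and Lemma 6, $P^n$ is bounded, has bounded variation in $t$, and takes values in a fixed compact subset of $L^1_{\rm loc}(dX)$. By Helly's selection theorem, $P^n(t)\to P(t)$ in $L^1_{\rm loc}$ for every $t$.

Fix constant vectors $a_j$, and define
$$R^n=\sum_{j<k,\ j,k\ne i}c_{ijk}(u^n)\,(w_j^n-a_j,\ w_k^n-a_k),\qquad A^n=\mathcal M^n+\mathcal N\big((F_i'')^n-R^n\big).$$
The matrix $A^n$ is skew for $[\cdot,\cdot]$ and is affine in $(w_j^n)_{j\ne i}$. In Lagrangian formulas we compose these quantities with $Y^n$.

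Set $U^n=\theta^nV^n$ and $W^n=e^{-\mathcal N(P^n)}U^n$. Because the matrices $\mathcal N(F)$ commute, (11) gives
$$W^n_t=e^{-\mathcal N(P^n)}\big(A^nU^n+\mathcal N(R^n)U^n\big).\tag{15}$$
By (10), $A^n$ is bounded in $L^\infty_XL^2_t$. Also $|\mathcal N(R^n)U^n|^2\le C|R^n|^2J^n$, which is bounded in $L^1_{\rm loc}(dX\,dt)$ by (9).

Thus $W^n_t$ is bounded in $L^2_{\rm loc}$. Along a subsequence, $W^n(t)\rightharpoonup W(t)$ for every $t$, and hence
$$U^n(t)\rightharpoonup V(t):=e^{\mathcal N(P(t))}W(t).$$
These limits do not depend on the $a_j$. The cone $\{J,h\ge0,\ |m|^2\le Jh\}$ is closed and convex, so $V$ lies in it. Moreover $G^2=[V,V]=[W,W]$, which is absolutely continuous in $t$ for a.e. $X$.

**Step 2: the affine terms.** Along a further subsequence, $A^n\rightharpoonup A$ and $\mathcal N(R^n)U^n\rightharpoonup\Xi$ in $L^2_{\rm loc}$. We claim that $A^nU^n\rightharpoonup AV$.

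Let $\Pi$ denote averaging in $t$ over the intervals of a partition of $[0,T]$ with mesh $\delta$. Let $\zeta$ be a smooth test function. By (12),
$$\|\zeta U^n-\Pi(\zeta U^n)\|_{L^2}\le C_\zeta\,\delta^{1/2}.$$
Therefore
$$\iint A^n\zeta U^n=\iint(\Pi A^n)\,\zeta U^n+O(\delta^{1/2}).$$
By Lemma 6 and the local uniform convergence of $u^n\circ Y^n$, we have $\Pi A^n\to\Pi A$ strongly in $L^2_{\rm loc}$. Let $n\to\infty$ and then $\delta\to0$. This proves the claim, and (15) yields
$$W_t=e^{-\mathcal N(P)}(AV+\Xi).\tag{16}$$
The matrix $A$ is skew for $[\cdot,\cdot]$. Hence
$$\partial_tG^2=2[V,\Xi]=\operatorname*{w-lim}_n\ 2\theta^nR^n\cdot(Jm^n-mJ^n).\tag{17}$$

**Step 3: Cauchy–Schwarz.** We have
$$\theta^n\frac{|Jm^n-mJ^n|^2}{J^n}\le\theta^n\big(J^2h^n-2J\,m\cdot m^n+|m|^2J^n\big)\rightharpoonup JG^2.$$
Let $O$ be a bounded, relatively open subset of $[0,T]\times\mathbb R$, and let $\mathcal C\subset Y^{-1}(O)$ be compact. Then $Y^n(\mathcal C)\subset O$ for large $n$. Test (17) against
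$$\frac{1_{\mathcal C}\,\operatorname{sign}(\partial_tG^2)}{2\sqrt{G^2+\delta}}.$$
Since $J\le y_X$, Cauchy–Schwarz gives
$$\iint_{\mathcal C}\big|\partial_t\sqrt{G^2+\delta}\big|\le\Big(\iint_{\mathcal C}J\Big)^{1/2}\limsup_n\Big(\iint_{\mathcal C}|R^n|^2J^n\Big)^{1/2}\le|O|^{1/2}\limsup_n\|R^n\|_{L^2(O)}.$$

Put $\gamma=\partial_tG^2/(2G)$ where $G>0$, and $\gamma=0$ elsewhere. Note that $\partial_tG^2=0$ a.e. on $\{G=0\}$. Let $\delta\to0$ and exhaust $Y^{-1}(O)$ by compact sets. We obtain $\gamma\in L^1_{\rm loc}$ and the first formula of (14). For the measure $\tau=Y_\#(|\gamma|\,dX\,dt)$ we also obtain
$$\tau(O)\le|O|^{1/2}\limsup_n\|R^n\|_{L^2(O)}.\tag{18}$$
This holds for every choice of the constants $a_j$, with the limsup taken along the subsequence of Step 1. Taking $a_j=0$ and using (9), we see that $\tau$ is absolutely continuous.

**Step 4: the density of $\tau$.** We may assume that
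$$\sum_j\big(|L_je_j^n|+|L_jw_j^n|+|\partial_x\lambda_j(u^n)|\big)\,dx\,dt$$
converges weakly to a Radon measure $\eta$, where $L_j$ is formed with $u^n$. Almost every interior point $z$ is a Lebesgue point of all the $w_j$, and is a point where the measures $\mu_j^t\,dt$, $\eta$ and $\tau$ have finite derivatives equal to their absolutely continuous densities. Fix such a point and take $a_j=w_j(z)$. Put
$$f_j^n=|w_j^n-a_j|^2+(\rho_j^n)^2=e_j^n-2a_j\cdot w_j^n+|a_j|^2.$$

Let $B_r$ be the disc of radius $r$ about $z$. Let $\chi$ be a cutoff equal to $1$ on $B_r$ and supported in $B_{2r}$, with $|\nabla\chi|\le C/r$. As $r\to0$,
$$\limsup_n\|L_j(\chi f_j^n)\|_1\le\limsup_n\iint_{B_{2r}}\Big(\frac Cr f_j^n+|L_jf_j^n|\Big)\le Cr\big(\sigma_j(z)^2+o(1)\big).$$
The function $\chi f_j^n$ vanishes initially. So its mass at any time is at most $\|L_j(\chi f_j^n)\|_1$. Lemma 5 on the line now gives
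$$\limsup_n\iint_{B_r}|R^n|^2\le C\sum_{j\ne k}\limsup_n\iint_{B_r}f_j^nf_k^n\le Cr^2\big(\Theta(z)^2+o(1)\big).$$
By (18), $\tau(B_r)\le Cr^2(\Theta(z)+o(1))$. This proves (14). ∎

**Corollary 8.** *There is $\delta_0>0$, depending only on $\mathcal L,\mathcal K,\mathcal E,T,\ell_0$, with the following property. Suppose that for some $i$ we have $\|\sigma_i(0)\|_{L^1(\mathbb X)}\le\delta_0$, and $\sigma_j(0)=0$ for all $j\ne i$. Then $\Theta=0$ a.e. If also $\sigma_i(0)=0$, then $\sigma_j(t)=0$ for all $j$ and all $t$.*

*Proof.* Apply Proposition 7 to a family $j$, with $\theta^n=1$. Then $J=y_X$, and
$$y(t)_\#(V(t)\,dX)=(dx,\ w_j(t)\,dx,\ \mu_j^t).$$
Both $m$ and $G$ vanish where $J=0$. The area formula therefore gives, for every $t$,
$$\sigma_j(t)\,dx=y(t)_\#(G(t)\,dX),\qquad \nu_j^t=y(t)_\#\big(h(t)1_{\{J(t)=0\}}\,dX\big).\tag{19}$$
For a test function $\phi$, differentiate $\int\phi(t,y)\,G\,dX$ in $t$, using $y_t=\lambda_j(u\circ Y)$. By (14), $\sigma_j$ is weakly continuous in $t$, and
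$$L_j\sigma_j=Y_\#(\gamma\,dX\,dt),\qquad |L_j\sigma_j|\le C\Theta.$$

The function $I(t)=\int_0^t\int_{\mathbb X}\Theta$ is finite and continuous. We have
$$\|\sigma_j(t)\|_1\le\|\sigma_j(0)\|_1+CI(t).$$
On a circle this follows by integrating the equation. On the line it follows from (14) and (19).

Every pair of distinct indices contains one different from $i$. So Lemma 5 on $[0,t]$ gives
$$I(t)\le C\,I(t)\big(\delta_0+I(t)\big).$$
Choose $\delta_0$ with $C\delta_0\le\frac12$. Since $I$ is continuous and $I(0)=0$, we get $I\equiv0$. The last assertion follows from the bound on $\|\sigma_j(t)\|_1$. ∎

**Lemma 9.** *For a.e. $t$, $\kappa_i(u)=0$ holds $\nu_i^t$-a.e. If family $i$ is linearly degenerate and $\nu_i^0=0$, then $\nu_i^t=0$ for all $t$.*

*Proof.* Take $\theta^n=1$ and $a_j=0$, and let $\mathcal Z=\{J=0\}$. On $\mathcal Z$ we have $V=W=(0,0,h)$, and $h\ge C^{-1}$ by (12). The middle component of $W$ is absolutely continuous in $t$ and vanishes on $\mathcal Z$. So its time derivative vanishes a.e. on $\mathcal Z$.

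The first component of $\Xi$ is zero. Its middle component is the weak limit of $J^nR^n$. This limit vanishes on $\mathcal Z$, because for bounded measurable $\mathcal Z'\subset\mathcal Z$,
$$\iint_{\mathcal Z'}J^n|R^n|\le C_{\mathcal Z'}\Big(\iint_{\mathcal Z'}J^n\Big)^{1/2}\to0.$$
On $\mathcal Z$, the middle component of (16) therefore reads $0=\frac12\kappa_i(u\circ Y)\,h$. The first assertion follows from (19).

If $\nu_i^0=0$, then (19) gives $J(0)>0$ a.e. For a linearly degenerate family, (13) passes to the limit. Hence $J(t)>0$ a.e., and $\nu_i^t=0$. ∎

## 5. Proof of Theorem 1

**Approximation.** On a circle, take any smooth data converging to $(u_0,u_1)$ in $H^1\times L^2$, and any smooth $\rho_i^n(0)>0$ converging to zero in $L^2$. Such data are obtained by mollifying and projecting onto $TM$.

On the line, keep the data on $[-n,n]$. Join $u_0(n)$ to $u_0(-n)$ over a further interval of length $n$, with zero velocity. The joining paths can be taken of bounded length in a fixed compact set, so they add energy $O(1/n)$. Extend with period $3n$, smooth with error at most $1/n$ in $H^1\times L^2$, and put $\rho_i^n(0)=1/n$.

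Let $\mathcal K_0,\mathcal K_1,\dots$ be compact sets exhausting $M$, with $\mathcal K_k\subset\operatorname{int}\mathcal K_{k+1}$ and all initial values in $\mathcal K_0$. Let $T_{n,k}\le k$ be the largest time up to which $u^n$ stays in $\mathcal K_k$. By Theorem 3, the solution is smooth up to that time.

Along a subsequence, $T_{n,k}\to T_k$ for each $k$, and $T_1>0$ by (8). Put $T_*=\sup_kT_k$. A diagonal argument lets us apply §4 on every $[0,T]$ with $T<T_*$.

The data converge strongly, so $\sigma_i(0)=0$ and $\nu_i^0=0$. By Corollary 8,
$$\mu_i^t=|w_i(t)|^2dx+\nu_i^t\qquad\text{for every }t,$$
with $\nu_i^t$ singular. Lemma 9 gives (d).

**Strong convergence.** We use an elementary fact. Suppose $v_n\rightharpoonup v$ in $L^2_{\rm loc}$ and $|v_n|^2dx\le\mu_n\rightharpoonup|v|^2dx+\nu$, with $\nu$ singular. Then $v_n\to v$ in $L^p_{\rm loc}$ for $p<2$.

Indeed, $\limsup\int_{\mathcal C}|v_n-v|^2\le\nu(\mathcal C)$ for compact $\mathcal C$. Choose $\mathcal C$ with $\nu(\mathcal C)=0$ that fills a given interval up to small Lebesgue measure, and use Hölder's inequality on the rest.

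This fact gives $w_i^n(t)\to w_i(t)$ in $L^p_{\rm loc}$ for each $t$. Applied to $w_i(t_n)$ with $t_n\to t$, it gives continuity in $t$. Together with (4) and (8), this proves (a).

For $j\ne k$, the products $w_j^n\otimes w_k^n$ converge locally in measure and are bounded in $L^2_{\rm loc}$ by (9). So they converge in $L^1_{\rm loc}$. We can now pass to the limit in (3), using (7). This gives (c). Passing to the limit in (6) gives the local law in (b), and on a circle it gives the total energy as well.

**Tails.** On the line, the initial energy of the $n$-th solution in $R\le|x|\le3n/2$ is at most $\epsilon(R)$ for large $n$, where $\epsilon(R)\to0$ as $R\to\infty$. Let $c_k$ bound the speeds on $\mathcal K_k$. By (6), for $t\le T_{n,k}$ the same bound holds for the energy in $R+c_kt\le|x|\le3n/2$. So no energy escapes to infinity, and (b) follows.

By (8), we also see that for fixed $k$ and large $n$, within this period, $u^n$ stays in $\mathcal K_1$ outside a fixed bounded interval up to time $T_{n,k}$.

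**Continuation.** Suppose $T_*<\infty$, and let $k>T_*+1$. For large $n$ there is $x_n$ with $u^n(T_{n,k},x_n)\in\partial\mathcal K_k$. By the previous paragraph, the $x_n$ can be taken bounded. By (8), $u$ takes a value outside $\mathcal K_{k-1}$ at some time $t<T_k$.

Since $k$ is arbitrary, the range of $u$ is not relatively compact. Under (C) this contradicts (8). This proves (e).

Finally, under (GL), statement (d) shows that the right side of (c) vanishes. ∎

## 6. Proof of Theorem 2

By scaling, take the circle $\mathbb T$ of length $2\pi$. For $d\in\mathcal D$, call $(u,w,\mu)$ a *limit solution* if it arises as in §5, from any approximating sequence. Every limit solution is global and satisfies Theorem 1. Fix a family $i$ and a time $T$, and put
$$\Phi(d)=\sup\Big\{\int_0^T\nu_i^t(\mathbb T)\,dt:\ \text{limit solutions with data }d\Big\}.$$

We show that $\{\Phi<\epsilon\}$ is open and dense for each $\epsilon>0$. This suffices. Intersecting over $i$, integers $T$, and $\epsilon=1,\frac12,\frac13,\dots$ gives a residual set on which all $\nu_i^t$ vanish for a.e. $t$. Parts (b) and (c) of Theorem 1 then give the result.

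**Openness.** Let $d_k\to d$, and take limit solutions $(u^k,w^k,\mu^k)$ with data $d_k$. For each $k$ choose a smooth solution of (2), with positive densities, that is within $1/k$ of the $k$-th limit solution in three respects:

* its data, including $\rho(0)$ in $L^2$;
* the total mass of $e_i$ on $[0,T]\times\mathbb T$;
* $w_i$, in a metric for the weak topology on a large ball of $L^2([0,T]\times\mathbb T)$.

A subsequence of these smooth solutions defines a limit solution with data $d$. Along it, $w_i^k\rightharpoonup w_i$, and the masses of $\mu_i^k$ converge to that of $\mu_i$. Now
$$\int_0^T\nu_i^t(\mathbb T)\,dt=\int_0^T\mu_i^t(\mathbb T)\,dt-\iint|w_i|^2.$$
So weak lower semicontinuity of the $L^2$ norm shows that $\Phi$ is upper semicontinuous.

**Density.** Let $d=(u_0,u_1)$ be smooth, with waves $w_j^0$. Choose a smooth section $\xi$ of $\mathcal V_i$ along $u_0$ that is nonzero a.e. For small $\delta>0$ and large integers $k$, let $d_k$ be the projection onto $TM$ of
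$$\big(u_0+\delta k^{-1}\sin(kx)\,r_i\xi,\ \ u_1-\delta\lambda_i\cos(kx)\,r_i\xi\big).$$
The distance from $d_k$ to $d$ is $O(\delta)$. Up to uniform errors $O(1/k)$, its waves are $w_j^0$ for $j\ne i$, and $w_i^0+\delta\xi\cos kx$. It suffices to prove that $\Phi(d_k)\to0$ for each small fixed $\delta$.

Suppose not. By the reverse Fatou lemma, along a subsequence there are $t_0\le T$, $c>0$, and limit solutions with data $d_k$ such that $\nu_i^{t_0}(\mathbb T)>c$. These measures are singular. So we can choose open sets $O_k\subset\mathbb T$, and smooth solutions of (2) with data within $1/k$ of $(d_k,0)$, such that
$$|O_k|<1/k,\qquad \int_{O_k}e_i^k(t_0)\,dx>c.$$

Apply §4 to this sequence of smooth solutions. The constants can be chosen independently of $\delta\le1$. We have $\sigma_j(0)=0$ for $j\ne i$, and $\sigma_i(0)=\delta|\xi|/\sqrt2$. For small $\delta$, Corollary 8 gives $\Theta=0$.

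Now use Proposition 7 with the weights $\theta^k(X)=1_{O_k}(y^k(t_0,X))$. Since $|O_k|\to0$, the weighted limit has $J(t_0)=0$. Hence $G(t_0)=0$. Since $\Theta=0$, formula (14) gives $G(0)=0$.

Let $B_k\subset\mathbb T$ be the set of initial points whose $i$-characteristic lies in $O_k$ at time $t_0$. By (12),
$$\int_{B_k}(1+e_i^k(0))\,dx\ge c/C.$$
The functions $e_i^k(0)$ are uniformly bounded, up to errors tending to zero in $L^1$. Hence $\liminf|B_k|>0$.

For $l=0,1,2$, let $\beta_l$ be the weak-$*$ limit of $1_{B_k}\cos^l(kx)$. The push-forward of the weighted limit $V(0)\,dX$ is the weak limit of $1_{B_k}(1,w_i^k,e_i^k)(0)\,dx$. The quadratic form $[\cdot,\cdot]$, evaluated on its density, equals $\delta^2|\xi|^2(\beta_0\beta_2-\beta_1^2)$. So $G(0)=0$ implies
$$\beta_0\beta_2=\beta_1^2\quad\text{a.e.}$$

On the other hand, for real $s$ and $r>0$, the set $\{|\cos kx-s|<r\}$ occupies a fraction at most $C\sqrt r$ of each period. Therefore, for a.e. $x$ and all $s,r$,
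$$\beta_2-2s\beta_1+s^2\beta_0\ge r^2\big(\beta_0-C\sqrt r\big).$$
Where $\beta_0>0$, take $s=\beta_1/\beta_0$ and $r$ small. This gives $\beta_0\beta_2>\beta_1^2$. Hence $\beta_0=0$ a.e., which contradicts $\liminf|B_k|>0$. ∎

## 7. An anchored liquid crystal cell

Let $k_1,k_2,k_3>0$ be the splay, twist and bend constants. For a director $\mathbf n=(\cos\phi,\sin\phi\cos\psi,\sin\phi\sin\psi)$, the Oseen–Frank Lagrangian is [2]
$$\mathcal L=\tfrac12\big[\phi_t^2-a^2\phi_x^2+\sin^2\!\phi\,(\psi_t^2-b^2\psi_x^2)\big],$$
where $a^2=k_1\sin^2\phi+k_3\cos^2\phi$ and $b^2=k_2\sin^2\phi+k_3\cos^2\phi$.

Let $k_1\ne k_2$. On $0<\phi<\pi$ the speeds $\pm a,\pm b$ are distinct. The families $\pm b$ are linearly degenerate. For the families $\pm a$ we have $\Sigma_i=\{a'=0\}$, and $da=0$ there. So (CM) and (GL) hold.

In a cell with planar anchoring, an explicit energy bound replaces the a priori assumption that the director avoids the axis.

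**Corollary 10.** *Take director data on $[0,\ell]$ with $\phi=\pi/2$ at both ends and energy*
$$\mathcal E_0<\frac2\ell\Big(\int_0^{\pi/2}a(\phi)\,d\phi\Big)^2.$$
*Then there is a global weak solution with fixed boundary values and energy at most $\mathcal E_0$. It stays uniformly away from the $x$-axis.*

*Proof.* Consider any configuration with these boundary values, and put $s(x)=\int_{\pi/2}^{\phi(x)}a$. Its energy is at least
$$\frac{s(x)^2}2\Big(\frac1x+\frac1{\ell-x}\Big)\ge\frac{2s(x)^2}{\ell}.$$
So energy at most $\mathcal E_0$ confines $\phi$ to a compact subinterval of $(0,\pi)$.

Lift the initial angle $\psi$ to $\mathbb R$, and normalize $\psi(0)=0$. Choose $\varpi>0$ with $2\psi(\ell)\in\varpi\mathbb Z$, and take $M=(0,\pi)\times(\mathbb R/\varpi\mathbb Z)$. The symmetry
$$(x,\phi,\psi)\mapsto(-x,\pi-\phi,-\psi)$$
extends the data to a circle of length $2\ell$. It preserves (2) if we also exchange the densities belonging to opposite speeds.

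Choose symmetric approximating data in §5. The smooth solutions are symmetric by uniqueness, and so is their limit. By symmetry and continuity, the limit keeps its values at $x=0$ and $x=\ell$. Its energy on $[0,\ell]$ is at most $\mathcal E_0$. Its range is therefore relatively compact in $M$, and Theorem 1(e) gives $T_*=\infty$. ∎

Continuation through the axis when $k_1\neq k_2$ is not covered, because the multiplicity changes there.

## References

1. G. Alì, J. K. Hunter, Diffractive nonlinear geometrical optics for variational wave equations and the Einstein equations, *Comm. Pure Appl. Math.* 60 (2007).
2. G. Alì, J. K. Hunter, Orientation waves in a director field with rotational inertia, *Kinet. Relat. Models* 2 (2009); arXiv:math/0609189.
3. A. Bressan, G. Chen, Q. Zhang, Unique conservative solutions to a variational wave equation, *Arch. Ration. Mech. Anal.* 217 (2015).
4. A. Bressan, Y. Zheng, Conservative solutions to a nonlinear variational wave equation, *Comm. Math. Phys.* 266 (2006); arXiv:math/0502058.
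5. H. Cai, G. Chen, Y. Du, Y. Shen, Uniqueness of conservative solutions to a one-dimensional general quasilinear wave equation through variational principle, arXiv:2007.14582.
6. G. Chen, P. Zhang, Y. Zheng, Energy conservative solutions to a nonlinear wave system of nematic liquid crystals, *Commun. Pure Appl. Anal.* 12 (2013).
7. G. Chen, Y. Zheng, Singularity and existence to a wave system of nematic liquid crystals, arXiv:1207.5190.
8. R. Glassey, J. K. Hunter, Y. Zheng, Singularities of a variational wave equation, *J. Differential Equations* 129 (1996).
9. K. Grunert, H. Holden, X. Raynaud, Global solutions for the two-component Camassa–Holm system, arXiv:1111.3188.
10. K. Grunert, A. Reigstad, A regularized system for the nonlinear variational wave equation, arXiv:2008.13003.
11. H. Holden, X. Raynaud, Global semigroup of conservative solutions of the nonlinear variational wave equation, *Arch. Ration. Mech. Anal.* 201 (2011).
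12. Y. Hu, Conservative solutions to a one-dimensional nonlinear variational wave equation, *J. Differential Equations* 259 (2015).
13. F. John, Formation of singularities in one-dimensional nonlinear wave propagation, *Comm. Pure Appl. Math.* 27 (1974).
14. J.-L. Joly, G. Métivier, J. Rauch, Trilinear compensated compactness and nonlinear geometric optics, *Ann. of Math.* 142 (1995).
15. P. Zhang, Y. Zheng, Conservative solutions to a system of variational wave equations of nematic liquid crystals, *Arch. Ration. Mech. Anal.* 195 (2010).
16. P. Zhang, Y. Zheng, Energy conservative solutions to a one-dimensional full variational wave system, *Comm. Pure Appl. Math.* 65 (2012).
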